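# A short proof of the Kato–Naito–Sagaki theorem on tensor products of Mirković–Vilonen polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Naito and Sagaki proved that the MV polytope of a tensor product of two crystal elements lies in the Minkowski sum of the MV polytopes of the factors. We give a proof of about one page, uniform in all types, from the basic properties of canonical bases. It uses neither the affine Grassmannian nor string data.

## 1. The theorem, earlier proofs, and what is new

Let $\mathfrak g$ be a complex semisimple Lie algebra; it is called $\mathfrak g^\vee$ in [KNS2]. For a dominant integral weight $\lambda$, let $V(\lambda)$ be the simple $U_q(\mathfrak g)$-module of highest weight $\lambda$, and let $B(\lambda)$ be its crystal. Write $b\mapsto P_\lambda(b)$ for Kamnitzer's isomorphism from $B(\lambda)$ onto the crystal $\mathcal{MV}(\lambda)$ of MV polytopes.

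**Theorem 1.** *Let $\lambda,\lambda_1,\lambda_2$ be dominant integral weights. Let $\iota:B(\lambda)\hookrightarrow B(\lambda_1)\otimes B(\lambda_2)$ be a crystal isomorphism onto a connected component, and suppose that $\iota(b)=b_1\otimes b_2$. Then*
$$P_\lambda(b)\subset P_{\lambda_1}(b_1)+P_{\lambda_2}(b_2).$$
*More precisely, every vertex of $P_\lambda(b)$ equals $\nu_1+\nu_2$, where $\nu_j$ is a weight of $V(\lambda_j)$ lying in $P_{\lambda_j}(b_j)$.*

The inclusion is the main theorem of Kato, Naito and Sagaki [KNS2, Theorem 3.1.1].

**Earlier proofs.** The case of one extremal factor was proved in [KNS1], using twisted products of MV cycles. The only proof of the general case that I know is that of [KNS2]. It has four stages.

1. Ehrig's formula expresses the vertices through maximal strings of Kashiwara operators. It is derived from Kamnitzer's comparison of string data with Berenstein–Zelevinsky data.
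2. An inequality between vertices is proved along the Bruhat order. Two arguments are given, both resting on MV cycles. One uses the Baumann–Gaussent inclusion $P\subset\tilde f_iP$ [BG] and the agreement of the geometric and combinatorial crystal structures. The other uses orbit closures in the affine Grassmannian.
3. An induction compares arbitrary strings of Kashiwara operators with maximal ones.
4. The tensor product rule and the theory of pseudo-Weyl polytopes give the inclusion.

**What is new.** The proof below needs none of these four stages. Its inputs are the basic properties of canonical and crystal bases and the description of MV polytopes by Lusztig data. This background already underlies the statement of the theorem.

The idea is as follows. A PBW monomial representing $b$, applied factor by factor to a highest weight vector, passes through a prescribed vertex of $P_\lambda(b)$. Conversely, a product that passes through a weight $\nu$ involves only canonical basis vectors whose polytopes contain $\nu$. We apply the first fact in $V(\lambda)$ and the second in each tensor factor. This also gives the last sentence of Theorem 1 and an extension to arbitrary homomorphisms (Proposition 4), neither of which is stated in [KNS2].

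**Credit.** The principle that an MV polytope records the weights at which a basis element can be split is known. It appears for preprojective algebras in [BKT] and for KLR algebras in [TW]. Baumann [B] develops it for bases of the coordinate ring of a maximal unipotent subgroup, including the dual canonical basis. Lemma 2 is a quantum, dual form of this principle. I claim no novelty for the principle, and I prove the lemma directly, without using those works.

## 2. Standard facts

We work over $\mathbb Q(q)$ with the conventions of [Kas]. Let $U^-$ be the subalgebra of $U_q(\mathfrak g)$ generated by the $f_i$, which have weights $-\alpha_i$. The coproduct satisfies
$$\Delta(f_i)=f_i\otimes1+t_i\otimes f_i,$$
where $t_i$ acts by a scalar on each weight space. The *bar involution* is the ring automorphism of $U^-$ that fixes each $f_i$ and sends $q$ to $q^{-1}$. We say that a basis vector *occurs* in a vector if its coefficient is nonzero.

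**(A) PBW bases and the canonical basis.** Let $(i_1,\dots,i_N)$ be a reduced word for the longest element $w_0$ of the Weyl group. Put $w_k=s_{i_1}\cdots s_{i_k}$ and $\beta_k=w_{k-1}\alpha_{i_k}$. The $\beta_k$ are the positive roots, and $\beta_1,\dots,\beta_k$ are those made negative by $w_k^{-1}$. Let $F_{\beta_k}\in U^-$ be Lusztig's root vector of weight $-\beta_k$, defined using the braid operators $T''_{i,1}$.

The word determines a bijection $b\mapsto(n_1,\dots,n_N)$ from $B(\infty)$ to $\mathbb Z_{\ge0}^N$, called the *Lusztig datum*. The PBW monomials
$$F(b)=F_{\beta_1}^{(n_1)}\cdots F_{\beta_N}^{(n_N)}$$
form a basis of $U^-$. The canonical basis vectors $G(b)$ are bar-invariant, do not depend on the word, and satisfy
$$G(b)\in F(b)+\sum_{c>b}q\mathbb Z[q]\,F(c).\tag{1}$$
Here $c>b$ means that $c$ has the same weight as $b$ and a lexicographically larger Lusztig datum. Inverting a unitriangular matrix shows that (1) also holds with $F$ and $G$ interchanged. See [L1, S, L2], or [SZ, §§1.4–1.6] for this formulation in all finite types.

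**(B) Simple modules** [Kas, Theorems 5 and 6, §7.3]. Let $v_\lambda\in V(\lambda)$ be a highest weight vector, and put $G_\lambda(b)=G(b)v_\lambda$. The nonzero $G_\lambda(b)$ form a basis of $V(\lambda)$. Over the ring of rational functions regular at $q=0$, they form a basis of the crystal lattice $L(\lambda)$. Their classes modulo $qL(\lambda)$ form $B(\lambda)$. We thus identify $B(\lambda)$ with $\{b\in B(\infty):G_\lambda(b)\ne0\}$.

**(C) Tensor products** [Kas, Theorems 1 and 3]. The pair $(L(\lambda_1)\otimes L(\lambda_2),\,B(\lambda_1)\otimes B(\lambda_2))$ is a crystal basis of $V(\lambda_1)\otimes V(\lambda_2)$. Under a suitable decomposition of this module into simple modules, it is the direct sum of their crystal bases. Since $B(\lambda)$ has no nontrivial automorphism, any $\iota$ as in Theorem 1 is therefore the reduction modulo $q$ of a module homomorphism
$$\phi:V(\lambda)\to V(\lambda_1)\otimes V(\lambda_2)\quad\text{with}\quad\phi(L(\lambda))\subset L(\lambda_1)\otimes L(\lambda_2).$$

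**(D) MV polytopes** [Kam2, Theorem 7.2], [Kam1, Theorems 3.2, 3.5 and 6.4]. The MV polytope $P(b)$ of $b\in B(\infty)$, normalized to have highest vertex $0$, is the convex hull of the points
$$\mu_{w_k}(b)=-\sum_{l>k}n_l\beta_l=\operatorname{wt}\Bigl(F_{\beta_{k+1}}^{(n_{k+1})}\cdots F_{\beta_N}^{(n_N)}\Bigr),\tag{2}$$
taken over all reduced words for $w_0$ and all $0\le k\le N$. For $b\in B(\lambda)$ we have $P_\lambda(b)=\lambda+P(b)$.

Formula (2) says that the edge lengths of $P(b)$ are the Lusztig data of $b$. The crystal structure on MV polytopes used in [KNS2] is defined in [Kam1] by transport along this correspondence.

## 3. The proof

Call a real linear form $\gamma$ on the span of the weights *generic* if it vanishes on no root. For $r\in\mathbb R$, let $I(\gamma,r)$ be the left ideal of $U^-$ generated by the weight vectors $y$ with $\gamma(\operatorname{wt}y)\ge r$.

**Lemma 2.** *For generic $\gamma$, the ideal $I(\gamma,r)$ is spanned by canonical basis vectors $G(b)$, each of which satisfies $\max_{P(b)}\gamma\ge r$.*

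*Proof.* Write $I=I(\gamma,r)$ and $\deg y=\gamma(\operatorname{wt}y)$. Let $w$ be the Weyl group element that carries the positive roots to the roots on which $\gamma<0$. Choose a reduced word for $w_0$ with $w_k=w$, where $k=\ell(w)$. Then $\gamma(\beta_l)>0$ for $l\le k$, and $\gamma(\beta_l)<0$ for $l>k$.

Write each PBW monomial as $HT$, where the *head* $H$ consists of the first $k$ factors and the *tail* $T$ of the others. A head different from $1$ has negative degree, and a tail different from $1$ has positive degree. Let $S$ be the set of $b$ for which the tail of $F(b)$ has degree at least $r$. By (2), every $b\in S$ satisfies $\max_{P(b)}\gamma\ge r$.

*Step 1: $I$ equals the span $J$ of the $F(b)$ with $b\in S$.*

Clearly $J\subset I$. We must show that $xy\in J$ for all weight vectors $x,y\in U^-$ with $\deg y\ge r$. Fix $\operatorname{wt}x+\operatorname{wt}y$. This leaves finitely many possibilities for $\operatorname{wt}y$, so we may use descending induction on $\deg y$.

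By linearity, assume that $x=H'T'$ and $y=HT$ are PBW monomials.

- If $H\ne1$, then $xy=(xH)\,T$ with $\deg T>\deg y$, and induction applies.
- If $T'\ne1$, then $xy=H'\,(T'y)$ with $\deg(T'y)>\deg y$, and induction applies.
- Otherwise $xy=H'T$ is a PBW monomial with tail $y$, so it lies in $J$.

*Step 2: $I$ is spanned by the $G(b)$ with $b\in S$.*

By Step 1, the $F(c)$ with $c\notin S$ form a basis of $U^-/I$. By the unitriangularity in (1), the $G(c)$ with $c\notin S$ form another basis of $U^-/I$, with the same $\mathbb Z[q]$-span. For $b\in S$ we have $F(b)\in I$, so (1) gives
$$G(b)\equiv\sum_{c\notin S}a_c\,G(c)\pmod I,\qquad a_c\in q\mathbb Z[q].$$
The bar involution preserves $I$, because it is a ring automorphism preserving every weight space. Applying it gives $a_c(q)=a_c(q^{-1})$, so every $a_c$ is zero. Thus the $G(b)$ with $b\in S$ lie in $I$. They span $I$ because the remaining $G(c)$ are linearly independent modulo $I$. ∎

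**Corollary 3.** *Let $b\in B(\lambda)$. If $G_\lambda(b)$ occurs in a vector of $U^-V(\lambda)_\nu$, then $\nu\in P_\lambda(b)$.*

*Proof.* The vector has the form $zv_\lambda$ with $z\in U^-U^-_{\nu-\lambda}$, and $G(b)$ occurs in $z$ by (B). For every generic $\gamma$ we have $z\in I(\gamma,\gamma(\nu-\lambda))$, so Lemma 2 gives
$$\gamma(\nu-\lambda)\le\max_{P(b)}\gamma .$$
By continuity this holds for all $\gamma$. Since $P(b)$ is a convex polytope, $\nu-\lambda\in P(b)$. ∎

**Proof of Theorem 1.** Let $\mu$ be a vertex of $P_\lambda(b)$. By (2), there is a reduced word for which $F(b)=xy$, with $x,y\in U^-$ and $\operatorname{wt}y=\mu-\lambda$. Take $\phi$ as in (C), and put $u=\phi(yv_\lambda)$. This vector has weight $\mu$.

By (1) and (B), the vector $F(b)v_\lambda$ lies in $L(\lambda)$ and reduces to $b$ modulo $q$. Hence $xu=\phi(F(b)v_\lambda)$ reduces to $b_1\otimes b_2$. In particular,
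$$G_{\lambda_1}(b_1)\otimes G_{\lambda_2}(b_2)\ \text{ occurs in }\ xu.\tag{3}$$

The subspace
$$\sum_{\nu_1+\nu_2=\mu}U^-V(\lambda_1)_{\nu_1}\otimes U^-V(\lambda_2)_{\nu_2}$$
contains $u$ and is stable under each $\Delta(f_i)$. It therefore contains $xu$. By (3), the vector $G_{\lambda_1}(b_1)\otimes G_{\lambda_2}(b_2)$ occurs in some pure tensor $z_1\otimes z_2$ with $z_j\in U^-V(\lambda_j)_{\nu_j}$ and $\nu_1+\nu_2=\mu$.

Then $G_{\lambda_j}(b_j)$ occurs in $z_j$ for $j=1,2$. So $\nu_j$ is a weight of $V(\lambda_j)$, and $\nu_j\in P_{\lambda_j}(b_j)$ by Corollary 3. This proves the assertion about vertices. The inclusion follows because the Minkowski sum is convex. ∎

## 4. Two by-products

This section is not needed for Theorem 1. First note that Lemma 2 has a converse: for generic $\gamma$,
$$G(b)\in I(\gamma,r)\iff\max_{P(b)}\gamma\ge r.\tag{4}$$
Indeed, suppose the right side holds. By (2), we have $F(b)\in I(\gamma,r)$ for some reduced word. Now $G(b)$ occurs in $F(b)$, and the ideal is spanned by canonical basis vectors, so it contains $G(b)$.

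Theorem 1 concerns the one term of $\phi(G_\lambda(b))$ that survives at $q=0$. The inclusion in fact holds for every term and every homomorphism.

**Proposition 4.** *Let $\phi:V(\lambda)\to V(\lambda_1)\otimes V(\lambda_2)$ be any module homomorphism, and let $b\in B(\lambda)$ and $b_j\in B(\lambda_j)$. If $G_{\lambda_1}(b_1)\otimes G_{\lambda_2}(b_2)$ occurs in $\phi(G_\lambda(b))$, then $P_\lambda(b)\subset P_{\lambda_1}(b_1)+P_{\lambda_2}(b_2)$.*

*Proof.* Let $Q$ be the Minkowski sum, and let $\gamma$ be generic. By (4), $G(b)$ is a sum of products $xy$ in which $y$ is a weight vector with $\gamma(\operatorname{wt}y)\ge\max_{P(b)}\gamma$. For one of these products, (3) holds with $u=\phi(yv_\lambda)$. The argument following (3) shows that $\lambda+\operatorname{wt}y\in Q$. Hence $\max_Q\gamma\ge\max_{P_\lambda(b)}\gamma$. Generic forms are dense, so $P_\lambda(b)\subset Q$. ∎

The geometric input of [KNS2] also follows from (4).

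**Corollary 5** (Baumann–Gaussent [BG]). *We have $P(b)\subset P(\tilde f_ib)$ for all $b\in B(\infty)$ and all $i$.*

*Proof.* Use a reduced word beginning with $i$. Then $\tilde f_i$ adds $1$ to the first entry of the Lusztig datum [Kam1, Proposition 3.4]. So $\tilde f_i$ preserves the lexicographic order, and $f_iF(c)$ is a nonzero multiple of $F(\tilde f_ic)$ for every $c$. By (1), $G(\tilde f_ib)$ occurs in $f_iG(b)$. Hence any left ideal that is spanned by canonical basis vectors and contains $G(b)$ also contains $G(\tilde f_ib)$. By Lemma 2 and (4), $\max_{P(\tilde f_ib)}\gamma\ge\max_{P(b)}\gamma$ for all generic $\gamma$, which gives the inclusion. ∎
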